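\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\p}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\tM}{{\widetilde M}}
\newcommand{\tv}{{\tilde v}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Special Polynomials and All Rational Solutions of the Dispersive Water Wave, Modified Boussinesq and Boussinesq Equations}
\author{Claude}
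\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rational solutions of the dispersive water wave, modified Boussinesq and Boussinesq equations are classified, with no condition imposed at infinity, and are expressed in terms of Wronskians. For the dispersive water wave equation, the generalized Okamoto solutions are shown to be rigid, whereas the unbounded generalized Hermite solutions lie in families with arbitrarily many parameters. The Boussinesq equation has seven families of rational solutions. They include unbounded families labelled by partitions, by pairs of partitions, and by monodromy-free Schr\"odinger operators of cubic or quartic growth.
\end{abstract}

\section{Introduction}
The subject of this paper is the set of rational solutions of the dispersive water wave (DWW) equation
\begin{equation}\label{dww}
U_{tt}+2U_tU_{xx}+4U_xU_{xt}+6U_x^2U_{xx}-U_{xxxx}=0
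\end{equation}
and of the modified Boussinesq equation
\begin{equation}\label{mbq}
\tfrac13U_{tt}-2U_tU_{xx}-6U_x^2U_{xx}+U_{xxxx}=0.
\end{equation}
Both are soliton equations \cite{Kaup,QNC}. The first is a scalar form of the classical Boussinesq (Broer--Kaup) system. A Miura transformation \cite{HS} takes the second to the Boussinesq equation
\begin{equation}\label{bq}
u_{tt}+u_{xx}+(u^2)_{xx}+u_{xxxx}=0.
\end{equation}
We work over $\C$, and call a solution $U$ of (\ref{dww}) or (\ref{mbq}) \emph{rational} if $U_x$ and $U_t$ are rational in $x$ and $t$.

The decaying rational solutions of the Korteweg--de Vries equation were found by Airault, McKean and Moser \cite{AMM} and Adler and Moser \cite{AM}, and those of the Kadomtsev--Petviashvili (KP) equation by Krichever \cite{Kr} and Wilson \cite{W98}. Rational solutions on a constant background were constructed by Sachs \cite{Sachs} for the classical Boussinesq system, and by Galkin, Pelinovsky and Stepanyants \cite{GPS} for (\ref{bq}). Further solutions are given in \cite{C08,C09}.

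Clarkson and Thomas \cite{CT} used reductions to the fourth Painlev\'e equation to write solutions of (\ref{dww}) and (\ref{mbq}) in terms of the generalized Hermite and generalized Okamoto polynomials. They embedded those for which $U_x$ decays in families with arbitrarily many constants. Their ansatz failed for the other solutions, and they inferred that such families require decay. They also exhibited rational solutions which their construction misses.

Since then, rogue waves of (\ref{bq}) have been constructed by Clarkson and Dowie \cite{CD} and Yang and Yang \cite{YY}. Kac and van de Leur \cite{KL1,KL2} have described the polynomial tau-functions of the associated hierarchies. Liu, Wei and Yang \cite{LWY} have proved that real, algebraically decaying solutions of the elliptic Boussinesq equation are rational, and found the degrees of their tau-functions. These classification results concern solutions that are bounded as $x\to\infty$. They therefore omit most of the similarity solutions in \cite{CT}.

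Here we determine all rational solutions of the three equations. We assume nothing about growth, reality, regularity or extension to a hierarchy.
\begin{itemize}
\item The DWW equation has six families (Theorem \ref{thm:dww}). The inference in \cite{CT} is correct for the Okamoto solutions, which have no rational deformations apart from point symmetries. It fails for the Hermite solutions.
\item The Boussinesq equation has seven families (Theorem \ref{thm:bq}), five of which are unbounded in $x$. In two of them the parameters are the poles of a monodromy-free anharmonic oscillator, and satisfy explicit algebraic equations.
\item The rational solutions of the modified Boussinesq equation arise from those of the Boussinesq equation in exactly two ways (Theorem \ref{thm:mbq}).
\end{itemize}
The bounded families are essentially those of the papers cited. To our knowledge, the completeness of the lists and the general unbounded Boussinesq and modified Boussinesq families are new. The method is to remove the growing part of a solution by a change of variables and to apply Wilson's theorem. Each equation then becomes a question about invariant subspaces of differential operators in a spectral variable.

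We collect the tools in \S\ref{sec:tools}. The DWW equation is treated in \S\ref{sec:dww} and the two Boussinesq equations in \S\ref{sec:bq}. Some remaining questions are raised in \S\ref{sec:dis}.

\section{Wronskians and intertwining operators}\label{sec:tools}
Write $\N=\{0,1,2,\dots\}$ and
\[
\p=\p_\xi,\qquad \theta=\xi z+sz^2,\qquad Y=\xi+2s\p .
\]
Then $Y\e^\theta=\p_z\e^\theta$, and both $Y$ and $\p$ commute with $\p_s-\p^2$. Arguments involving a time variable take place near a generic value of it.

\subsection{Special polynomials}
The following is a local description of Wilson's adelic Grassmannian \cite{W93}.

\begin{definition}
For $\ka\in\C$ put $w=z-\ka$ and $O_\ka=\C[[w]]$. A \emph{lattice} at $\ka$ is a vector space $E$ with $w^kO_\ka\subset E\subset w^{-k}O_\ka$ for some $k$. The orders of its nonzero elements form a \emph{Maya set} $S$, that is, a subset of $\Z$ which is bounded below and contains all large integers. The \emph{index} of $E$ is $\ind E=\#(S\setminus\N)-\#(\N\setminus S)$.

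A \emph{configuration} $M$ consists of a lattice $M_\ka$ at each $\ka$, with $M_\ka=O_\ka$ for all but finitely many $\ka$. It is \emph{normalized} if every index is zero.
\end{definition}

If $E\subset E_1$ are lattices, then $\dim E_1/E=\ind E_1-\ind E$. A lattice with order set $k+\N$ equals $w^kO_\ka$. Spans of series will include convergent infinite combinations, and $\langle S\rangle$ denotes the span of the $z^k$ with $k\in S$. Nonzero rational functions $r(z)$ act on configurations by multiplication, and each orbit has one normalized member.

\begin{definition}\label{def:tau}
Suppose that $M_\ka\supset O_\ka$ for all $\ka$. Let $f_j=\Res_{z=\ka_j}g_j\e^\theta$, $j=1,\dots,N$, where the $g_j$ run through bases of the spaces $M_\ka/O_\ka$. The Wronskian $\W(f_1,\dots,f_N)$ with respect to $\xi$ is an exponential times a polynomial. Let $\tau_M(\xi,s)$ be this polynomial, made monic in $\xi$. Let $\Psi_M=K\e^\theta$, where
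\[
Kf=\W(f_1,\dots,f_N,f)/\W(f_1,\dots,f_N).
\]
Replacing $M$ by $M/(z-\ka)$ replaces $K$ by $K(\p-\ka)$ and leaves $\tau_M$ unchanged. We therefore extend the definitions to all configurations by $\tau_{rM}=\tau_M$ and $\Psi_{rM}=\Psi_M/r$, for quotients $r$ of monic polynomials.
\end{definition}

When $M_0=\e^{\gamma z^3}\langle S\rangle$ and all other lattices are $O_\ka$, we write $\tau_M=T_S(\xi,s;\gamma)$. If $S\supset h+\N$, this is the monic Wronskian of the polynomials $p_{h-1-k}$, for $k\in S$ and $k<h$, where
\[
\sum_{j\ge0}p_jz^j=\exp(\xi z+sz^2+\gamma z^3).
\]

Put $H_M=\p_s-\p^2-2(\ln\tau_M)_{\xi\xi}$. The Darboux--Crum formula \cite{MS} gives $H_M\Psi_M=0$. Since $\ker K$ is spanned by the $f_j$,
\begin{equation}\label{ann}
M_\ka=\{g\in\C((w)):\Res_{z=\ka}g\Psi_M=0\}.
\end{equation}
If $M$ is normalized, then $\Psi_M=K\e^\theta/k(z)$, where $k=\prod(z-\ka_j)$ and $K$ belongs to $M/k$. Successive Wronskians factorize $K$ into operators $\p-\ka_j-m_j/\xi+O(\xi^{-2})$ with $m_j\in\Z$. Hence $\e^{-\theta}\Psi_M\to1$ as $z\to\infty$, and as $\xi\to\infty$
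\begin{equation}\label{asy}
\e^{-\theta}\Psi_M=1+\frac{\ell_M(z)}{\xi}+O(\xi^{-2}),\qquad \ell_M=-\sum_j\frac{m_j}{z-\ka_j}.
\end{equation}

\begin{theorem}\label{thm:W}
If distinct analytic functions $\xi_1(s),\dots,\xi_N(s)$ satisfy the Calogero--Moser equations $\xi_j''=-8\sum_{k\ne j}(\xi_j-\xi_k)^{-3}$, then $\prod_j(\xi-\xi_j(s))=\tau_M(\xi,s)$ for a normalized configuration $M$.
\end{theorem}

\begin{proof}
See Wilson \cite{W98}, where the product is identified with the tau-function of a point of the adelic Grassmannian, and \cite{W93} for the Wronskian form; also \cite[Theorem 6.1]{HY}. The generic case is due to Krichever \cite{Kr}.
\end{proof}

\subsection{Intertwining operators}
\begin{lemma}\label{lem:exp}
Let $M$ be normalized. Let $R\ne0$ be a finite sum of products $p(\xi,s)r(z)$, with $p$ rational in $\xi$ and $r$ rational, and let $R$ have degree $d$ at $\xi=\infty$. If $H_M(R\e^\theta)=0$, then $d\ge0$ and
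\[
R\e^\theta=\sum_{j=0}^dc_j(z)\,\p_z^j\Psi_M
\]
with unique rational $c_j$. In particular, $\tau_M$ determines $M$.
\end{lemma}

\begin{proof}
We have $R_s=R_{\xi\xi}+2zR_\xi+2(\ln\tau_M)_{\xi\xi}R$, so the leading coefficient of $R$ at $\xi=\infty$ is independent of $s$. Since $\p_z^j\Psi_M\sim\xi^j\e^\theta$, subtraction reduces the claim to the impossibility of $d<0$. In that case the leading coefficient of $R$ at $z=\infty$ vanishes at $\xi=\infty$. By the equation it is also independent of $\xi$, a contradiction. The last statement follows from the case $d=0$ and (\ref{ann}).
\end{proof}

An \emph{intertwiner} from $M$ to $\tM$ is an operator $P=\sum p_j\p^j$, with coefficients rational in $\xi$, such that $H_\tM P=PH_M$. Its \emph{degree} is the largest degree in $\xi$ of the $p_j$. Its \emph{polynomial part} $P_0$ is obtained by taking the polynomial part of each $p_j$. Part (i) below is a version of the bispectral correspondence of \cite{W93,CH,BW}. Part (ii) is the explicit form that we need.

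\begin{theorem}\label{thm:int}
Let $M$ and $\tM$ be normalized, and let $*$ denote the formal adjoint in $z$.
\begin{enumerate}
\item[(i)] The relation $P\Psi_M=D_P^*\Psi_\tM$ is a bijection between intertwiners $P$ and differential operators $D_P$ in $z$ which have rational coefficients and map $M_\ka$ into $\tM_\ka$ for all $\ka$. It respects composition. If $P=\xi^dc(\p)+(\text{lower degree})$, then $D_P=c(z)(-\p_z)^d+(\text{lower order})$.
\item[(ii)] Let $P=\ep\xi^2+(\text{degree at most one})$, with $\ep$ constant, and suppose that $\ep=0$ or $\tM=M$. Then $P_0=\ep Y^2+Ya(\p)+b(\p)$ with $a,b\in\C[z]$, and
\begin{equation}\label{DP}
D_P=r\circ(\ep\p_z^2-\p_z\circ a+b)\circ r^{-1}-2\ep\ell_M',
\end{equation}
where $r$ is a rational function with $r'/r=\ell_M-\ell_\tM$. Moreover $P$ and $P_0$ have the same order and leading coefficient.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Given $P$, Lemma \ref{lem:exp} supplies $D_P$ and its leading term. The inclusions follow from (\ref{ann}) and
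\begin{equation}\label{res}
P\Res_{z=\ka}g\Psi_M=\Res_{z=\ka}(D_Pg)\Psi_\tM .
\end{equation}
Conversely, given $D$, put $\chi=D^*\Psi_\tM$, so that $\Res_{z=\ka}g\chi=0$ for $g\in M_\ka$. Write $\Psi_M=K\e^\theta/k$ as above. Since $kO_\ka\subset M_\ka$, the function $k\chi\e^{-\theta}$ is polynomial in $z$. Thus $k\chi=P_1\e^\theta$ for a differential operator $P_1$. This operator annihilates $\ker K$, so $P_1=PK$ and $\chi=P\Psi_M$. The ordinary differential operator $H_\tM P-PH_M$ annihilates $\Psi_M$ for all $z$, and so is zero. Composition is respected because operators in $\xi$ commute with operators in $z$.

(ii) The potentials are $O(\xi^{-2})$, so under either hypothesis $[\p_s-\p^2,P]$ has negative degree. Hence $P_0$ commutes with $\p_s-\p^2$, and has constant coefficients when written in terms of $Y$ and $\p$. Put $\sigma=\e^{-\theta}P_0\e^\theta$. By (\ref{asy}), up to terms $\e^\theta O(\xi^{-1})$,
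\[
P\Psi_M=\sigma\Psi_M,\qquad
(\ep\p_z^2+a\p_z+b)\Psi_\tM=\sigma\Psi_\tM+2\ep\ell_M'\e^\theta,\qquad
\sigma(\Psi_M-\Psi_\tM)=a(\ell_M-\ell_\tM)\e^\theta .
\]
Lemma \ref{lem:exp} now gives $D_P^*=\ep\p_z^2+a\p_z+b+ar'/r-2\ep\ell_M'$, which is (\ref{DP}). Finally, $P\Psi_M=D_P^*\Psi_\tM\sim\sigma\e^\theta$ as $z\to\infty$, which proves the last assertion.
\end{proof}

\subsection{Invariant lattices}
A rational potential $V(z)$ is \emph{monodromy-free} at $\ka$ if all solutions of $h''=(V+\lambda)h$ are meromorphic there, for every $\lambda$. By Duistermaat and Gr\"unbaum \cite[Proposition 3.3]{DG}, this holds if and only if
\begin{equation}\label{locus}
V=\frac{m(m+1)}{w^2}+\sum_{j\ge0}c_jw^j,\qquad m=m_\ka\in\N,\qquad c_1=c_3=\dots=c_{2m-1}=0.
\end{equation}
Let $E_m=\spn\{w^{-m},w^{2-m},\dots,w^{m-2}\}+w^mO_\ka$. This lattice has index zero, and $E_0=O_\ka$.

\begin{lemma}\label{lem:loc}
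Let $E$ and $\widetilde E$ be lattices at $\ka$.
\begin{enumerate}
\item[(a)] If $E$ is invariant under $a\p_z+b$, where $a,b\in O_\ka$ and $a(\ka)\ne0$, then $E=O_\ka$.
\item[(b)] We have $\ind\p_zE=\ind E+1-\dim(E\cap\C)$. In particular, if $\p_zE\subset\widetilde E$ and $\ind\widetilde E=\ind E$, then $1\in E$ and $\widetilde E=\p_zE$.
\item[(c)] Let $V\in cw^{-2}+O_\ka$. Then $E$ is invariant under $J=\p_z^2-V$ if and only if (\ref{locus}) holds and $E=E_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be the order set of $E$. In (a), $0\ne k\in S$ implies $k-1\in S$, so $S=\N$. Part (b) holds because $\p_z$ maps $w^{k+1}O_\ka$ bijectively onto $w^kO_\ka$ for $k\ge0$.

In (c), suppose that $E$ is invariant. Then $k\in S$ implies $k-2\in S$ unless $k(k-1)=c$. The least even and least odd elements of $S$ are therefore the two roots $-m$ and $m+1$, and $S=(-m+2\N)\cup(m+1+2\N)$. It follows that $J-\lambda$ maps $E$ onto $E$. Counting indices as in (b), its kernel in $E$ has dimension two. So $V$ is monodromy-free. Also $E$ contains the whole kernel of each power of $J$, and the orders of these kernel elements exhaust $S$. Hence there is at most one invariant lattice. Direct substitution shows that $E_m$ is invariant when (\ref{locus}) holds.
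\end{proof}

\subsection{Removal of the background}
Write $H_v=\p_y-\p_x^2-2v$, and let a subscript $+$ denote the polynomial part in $x$. We call $v(x,y)$ \emph{admissible} if
\[
v=v_+-\sum_{j=1}^N(x-x_j(y))^{-2},\qquad \deg_xv_+\le2,
\]
the $x_j$ are distinct, and at each pole
\begin{equation}\label{pole}
x_j''=-4v_1,\qquad\text{where}\quad v=-X^{-2}+v_0+v_1X+\cdots,\quad X=x-x_j.
\end{equation}
Choose $Q$, of degree at most two in $x$, together with $\xi=\rho(y)x+\rho_0(y)$ and $s(y)$, so that $\rho\neq0$ and
\begin{equation}\label{frame}
Q_y=Q_{xx}+Q_x^2+2v_+,\qquad \xi_y=2\rho Q_x,\qquad s'=\rho^2.
\end{equation}
This is the classical lens transformation \cite{Ni}.

\begin{lemma}\label{lem:lens}
If $v$ is admissible, then for some normalized $M$
\[
v=v_++\p_x^2\ln\tau_M(\xi,s),\qquad \e^{-Q}H_v\e^Q=\rho^2H_M.
\]
\end{lemma}

\begin{proof}
Put $\xi_j=\xi(x_j,y)$. By (\ref{frame}) and (\ref{pole}),
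\[
\frac{d\xi_j}{ds}=\frac{x_j'+2Q_x(x_j)}{\rho},\qquad
\frac{d^2\xi_j}{ds^2}=\frac{x_j''+4\p_xv_+(x_j)}{\rho^3}=-8\sum_{k\ne j}(\xi_j-\xi_k)^{-3}.
\]
So Theorem \ref{thm:W} applies. The operator identity follows from (\ref{frame}) and the chain rule.
\end{proof}

To any function $U(x,y)$ we attach
\begin{equation}\label{miura}
u=U_x,\qquad v=\tfrac12(U_y-U_{xx}-U_x^2),\qquad \tv=v+u_x,\qquad A=\p_x-u.
\end{equation}
Then $H_v\e^U=0$ and $H_\tv A=AH_v$. For arbitrary $u$, $v$ and $\tv$, the latter identity is equivalent to $\tv=v+u_x$ together with
\begin{equation}\label{ueq}
u_y=(u_x+u^2+2v)_x .
\end{equation}
The \emph{reflection} $U(x,y)\mapsto-U(x,-y)$ exchanges $v$ and $\tv$ and reverses $y$. It is a symmetry of both (\ref{dww}) and (\ref{mbq}).

\section{Rational solutions of the dispersive water wave equation}\label{sec:dww}
\subsection{The solutions}
Put $y=-t$. In the notation (\ref{miura}), equation (\ref{dww}) is
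\begin{equation}\label{veq}
v_y=-v_{xx}+2(uv)_x .
\end{equation}
It is invariant under translations of $x$, $y$ and $U$, the scalings $U(\gamma x,\gamma^2y)$, and the Galilean maps $U(x+2\ka y,y)+\ka x+\ka^2y$. Write $W_m(f)=\W(f,f_x,\dots,\p_x^{m-1}f)$, with $W_0=1$. For a Maya set $S$, write $S'=\{k-1:k\in S,\ k\ne0\}$.

\begin{theorem}\label{thm:dww}
Up to translations, scalings and Galilean maps, the rational solutions of (\ref{dww}) are exactly the following, where $y=-t$.
\begin{enumerate}
\item[(a)] $U=\ln\{W_{m+1}(f)/W_m(f)\}$, where $m\in\N$ and $f$ is a polynomial solution of $f_y=f_{xx}$ of degree at least $m$ in $x$.
\item[(b)] The same expression with $f=p(\p_x)\big(y^{-1/2}\e^{-x^2/(4y)}\big)$, for any $m\in\N$ and any polynomial $p\ne0$, and its reflection.
\item[(c)] $U=-x^2/(4y)+\gamma\ln y$, with $\gamma\in\C$.
\item[(d)] $U=2cy+\ln\{\W(\p_xf_1,\dots,\p_xf_N)/\W(f_1,\dots,f_N)\}$, where $c\ne0$ and the $f_i$ are a basis of the span of
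\[
\Res_{z=\pm\sqrt c}\,(z+c/z)^jg_\pm(z)\,\e^{xz+yz^2},\qquad j\in\N,
\]
for arbitrary Laurent series $g_\pm$ at $\pm\sqrt c$.
\item[(e)] For $S=2\N\cup(2m+1+2\N)$, with $m\in\Z$,
\[
U=2xy+\tfrac83y^3+\ln\frac{T_{S'}(x+2y^2,y;\frac13)}{T_S(x+2y^2,y;\frac13)}.
\]
\item[(f)] For $S=3\N\cup(3l+1+3\N)\cup(3m+2+3\N)$, with $l,m\in\Z$,
\[
U=-\frac{x^2}{6y}-n\ln y+\ln\frac{T_{S'}(x,3y;0)}{T_S(x,3y;0)},\qquad n=\deg_\xi T_{S'}-\deg_\xi T_S.
\]
\end{enumerate}
\end{theorem}

Family (a) contains the generalized solutions of \cite{CT}, and (d) consists of the solutions of Sachs type. Up to scaling, the polynomials in (e) are the Yablonskii--Vorob'ev polynomials \cite{KO}, and those in (f) are the generalized Okamoto polynomials \cite{NY}. Thus every rational solution with $v$ unbounded in $x$ is a similarity solution.

The Wronskian formula in (a) and (b) is classical \cite{Hi}. In (b), monomials $p$ give the unbounded Hermite solutions of \cite{CT}. The proof shows that $U$ determines $p$ up to a factor. So this family has arbitrarily many essential parameters, although $U_x$ grows linearly.

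\subsection{Poles and backgrounds}
\begin{lemma}\label{lem:dww}
For a rational solution of (\ref{dww}), both $v$ and $\tv$ are admissible. Define $n$ by $u=u_++n/x+O(x^{-2})$. Up to the above symmetries, $(u_+,v_+)$ is one of
\[
\mathrm{I}:\ (0,c),\qquad \mathrm{II}:\ (2y,\,x+2y^2),\qquad
\mathrm{III}:\ \Big(-\frac{x}{2y},\frac cy\Big),\qquad
\mathrm{IV}:\ \Big(-\frac{x}{3y},\frac{x^2}{36y^2}+\frac{1-n}{6y}\Big).
\]
\end{lemma}

\begin{proof}
Suppose that $u$ has a pole of order at least two, either at a finite point or at $x=\infty$. Then $2v\sim-u^2$ there by (\ref{ueq}), and no term of (\ref{veq}) balances $(uv)_x$. So $u$ has simple poles, $\deg u_+\le1$ and $\deg v_+\le2$. Also $v$ is regular wherever $u$ is.

At a pole of $u$ with residue $e$ we have $2v=e(1-e)X^{-2}+O(X^{-1})$. The terms $X^{-4}$ in (\ref{veq}) give $e=\pm1$. If $e=1$, the terms $X^{-3}$ show that $v$ is regular. By reflection, if $e=-1$ then $\tv$ is regular and $v=-X^{-2}+O(1)$. In that case $\e^U=\ph_{-1}/X+\ph_0+\ph_1X+\cdots$, and $H_v\e^U=0$ gives
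\[
x_j'\ph_{-1}=-2\ph_0,\qquad \ph_{-1}'=2v_0\ph_{-1}-2\ph_1,\qquad \ph_0'-x_j'\ph_1=2v_0\ph_0+2v_1\ph_{-1}.
\]
These imply (\ref{pole}). Thus $v$ is admissible, and so is $\tv$ by reflection.

Write $u_+=\alpha x+\alpha_0$ and $v_+=\beta_2x^2+\beta_1x+\beta_0$. The coefficients are rational in $y$, and
\begin{gather*}
\alpha'=2\alpha^2+4\beta_2,\qquad \beta_2'=6\alpha\beta_2,\qquad
\alpha_0'=2\alpha\alpha_0+2\beta_1,\qquad \beta_1'=4\alpha\beta_1+4\alpha_0\beta_2,\\
\beta_0'=2\alpha\beta_0+2\alpha_0\beta_1+2(n-1)\beta_2 .
\end{gather*}
If $\beta_2=0$, then $\alpha=0$ or, after translation, $\alpha=-1/(2y)$. The first alternative gives I or II, according as the constant $\beta_1$ vanishes or not. In the second, $\beta_1=C/y^2$ and $(y\alpha_0)'=2C/y$. So $C=0$, and a translation of $x$ gives III.

If $\beta_2\ne0$, then $\alpha=\beta_2'/(6\beta_2)$ is a nonzero sum of simple fractions, and $\alpha''=10\alpha\alpha'-12\alpha^3$. Each residue of $\alpha$ is therefore $-\frac12$ or $-\frac13$. Expansion at infinity shows that the same is true of their sum. So there is a single pole, and $\beta_2\neq0$ forces $\alpha=-1/(3y)$ after translation. The two solutions of the linear system for $(\alpha_0,\beta_1)$ are removed by a translation of $x$ and a Galilean map. The homogeneous solution $y^{-2/3}$ for $\beta_0$ is not rational, and we obtain IV.
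\end{proof}

\subsection{Proof of Theorem \ref{thm:dww}}
Consider the equation $H_\tv B=BH_v$ for $B=\p_x^2+b_1\p_x+b_0$. Its coefficient of $\p_x^2$ gives $(b_1+u)_x=0$. If $b_1=-u$, the next coefficient gives $(b_0-v)_x=0$. For
\begin{equation}\label{Bop}
B=\p_x^2-u\p_x+v,
\end{equation}
the last coefficient gives precisely (\ref{veq}).

Since $\tv_+=v_++\alpha$, Lemma \ref{lem:lens} applies to $v$ and $\tv$ with the same $\xi$ and $s$, and with gauges $Q$ and $Q+\ln h$, where $h'=2\alpha h$. We obtain configurations $M$ and $\tM$, and intertwiners $\cA=h^{-1}\e^{-Q}A\e^Q$ and $\cB=h^{-1}\e^{-Q}B\e^Q$. Their polynomial parts are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc|cc}
&Q_x&\xi&s&h&\cA_0&\cB_0\\\hline
\mathrm I&0&x&y&1&\p&\p^2+c\\
\mathrm{II}&2y&x+2y^2&y&1&\p&\p^2+Y\\
\mathrm{III}&-x/(2y)&x/y&-1/y&1/y&\p&\frac12(n+2c-1-Y\p)\\
\mathrm{IV}&-x/(6y)&xy^{-1/3}&3y^{1/3}&y^{-2/3}&\frac16Y&\p^2
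\end{array}
\]
Divide $M$ and $\tM$ by the function $r$ in (\ref{DP}). Then $\ind M_\ka=\ind\tM_\ka$ for every $\ka$, and $M_\ka$ is mapped into $\tM_\ka$ by both operators of the appropriate pair
\begin{equation}\label{pairs}
\mathrm I:\ z,\ z^2+c;\qquad \mathrm{II}:\ z,\ \p_z-z^2;\qquad
\mathrm{III}:\ z,\ z\p_z+n+2c;\qquad \mathrm{IV}:\ \p_z,\ z^2.
\end{equation}

In cases I, II and IV, every such pair $M,\tM$ conversely gives a solution. To see this, normalize both by the same rational factor and apply Theorem \ref{thm:int}. The coefficients of $\p_z$ are constant, so (\ref{DP}) shows that the resulting intertwiners have the tabulated polynomial parts. In the variables $x,y$ they are monic operators $A$ and $B$ of orders one and two. The first gives (\ref{ueq}), with $u=u_++\p_x\ln(\tau_\tM/\tau_M)$, and hence a function $U$ satisfying (\ref{miura}). For the second, $b_1+u$ is independent of $x$ and decays, so it vanishes. The same then holds for $b_0-v$. Thus (\ref{veq}) holds. The additive function of $y$ in $U$ is read off from (\ref{miura}) at $x=\infty$.

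\smallskip\noindent\emph{Case I with $c\ne0$.}
For $\ka\ne0$, equality of indices gives $\tM_\ka=zM_\ka$, so $M_\ka$ is invariant under $\Lambda=z+c/z$. Similarly $\tM_0=(z^2+c)M_0$, and $M_0$ is invariant under $1/\Lambda$. Multiply $M$ and $\tM$ by a rational function so that $O_\ka\subset M_\ka$ and $w^{-1}\notin M_\ka$ for all $\ka$. If $\ka^2\ne c$, the order set is closed under adding $1$, so $M_\ka=O_\ka$.

If $\ka^2=c$, then $\Lambda-\Lambda(\ka)$ has order two and is nilpotent on $M_\ka/O_\ka$. Its kernel is a proper subspace of $w^{-2}O_\ka/O_\ka$. So it has at most one Jordan block, and $M_\ka/O_\ka$ is cyclic. The configuration $\tM/z$ adds the function $1$ to the Wronskian of $M$. This is family (d), and all these pairs satisfy (\ref{pairs}).

\smallskip\noindent\emph{Cases II and IV.}
For $\ka\ne0$ we have $\tM_\ka=zM_\ka$ or $z^2M_\ka$, and Lemma \ref{lem:loc}(a) gives $M_\ka=\tM_\ka=O_\ka$. In case II put $d=2$ and $(E,\widetilde E)=\e^{-z^3/3}(M_0,\tM_0)$. In case IV put $d=3$ and $(E,\widetilde E)=(M_0,\tM_0)$. By Lemma \ref{lem:loc}(b), the conditions at $0$ are
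\begin{equation}\label{cond}
1\in E,\qquad z^{d-1}E\subset\p_zE=\widetilde E.
\end{equation}
So no element of $E$ contains a term $z^{-d}$, and $E$ is invariant under the map $z^k\mapsto z^{k+d}/(k+d)$. By iteration, no element contains $z^{-jd}$ with $j\ge1$, and $E\supset\C[[z^d]]$.

We claim that $E$ is the direct sum of its components in the classes of exponents modulo $d$. For $d=2$ this has just been shown. For $d=3$ we use rationality in $y$. Continuation around $y=0$ fixes $v$ and sends $(\xi,s)$ to $(\omega^{-1}\xi,\omega s)$, where $\omega=\e^{2\pi i/3}$. By Definition \ref{def:tau}, $\tau_M(\omega^{-1}\xi,\omega s)$ is proportional to the polynomial of the configuration obtained from $M$ by $g(z)\mapsto g(\omega z)$. By Lemma \ref{lem:exp}, $E$ is invariant under this substitution, and the claim follows.

The orders in each component are closed under adding $d$, so each component has the form $z^k\C[[z^d]]$. Thus $E=\langle S\rangle$ and $\widetilde E=\langle S'\rangle$, with $S$ as in (e) or (f). All these lattices satisfy (\ref{cond}). In case IV, homogeneity shows that $T_S(\xi,s;0)$ is a power of $y$ times $T_S(x,3y;0)$, so the solutions are rational.

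\smallskip\noindent\emph{Case III with $2c\notin\Z$.}
Again $M_\ka=\tM_\ka=O_\ka$ for $\ka\ne0$. At $0$, the operator $z\p_z+n+2c$ preserves every order. So $M_0$ and $\tM_0$, having equal indices, have the same order set. Since $zM_0\subset\tM_0$, this set is $k+\N$ for some $k$. Hence $\tau_M=\tau_\tM=1$, which gives (c). Substitution shows that (c) is a solution for every $\gamma$.

\smallskip\noindent\emph{The remaining cases.}
We use the classical Toda transformation. Equation (\ref{veq}) says that $q=\e^U$ and $\hat q=v\e^{-U}$ satisfy
\[
q_y=q_{xx}+2q^2\hat q,\qquad -\hat q_y=\hat q_{xx}+2q\hat q^2.
\]
Suppose that $v\ne0$. Exchanging $q$ and $\hat q$, reversing $y$ and reflecting shows that $U^-=U-\ln v$ is a rational solution whose second potential $\tv$ equals $v$. By reflection, $U+\ln\tv$ is a solution whenever $\tv\ne0$, and this map inverts the previous one.

If $v=0$, then $f=\e^U$ solves the heat equation. By Jacobi's identity $(\ln W_m)_{xx}=W_{m+1}W_{m-1}/W_m^2$, applying the inverse map $m$ times gives $\ln(W_{m+1}/W_m)$. Thus (a) and (b) are solutions. It remains to show that iterating $U\mapsto U^-$ leads to $v=0$.

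In case I with $c=0$, we have $v\sim-N/x^2$, where $N$ is the number of poles, and $\tv$ has $N+n$ poles. While $N>0$, the map sends $(n,N)$ to $(n+2,N-n-2)$. It must therefore reach $N=0$. Then $f$ is a polynomial, which gives (a).

In case III with $2c\in\Z$, the reflection sends $c$ to $\frac12-c$, so we may assume that $c\le0$. Each step adds $\frac12$ to $c$, so we reach $c=0$. The terms $x^{-2}$ in (\ref{veq}) then give $N=0$. Hence $f=y^{-1/2}\e^{-x^2/(4y)}F(\xi,s)$, where $F$ is a polynomial solution of $F_s=F_{\xi\xi}$. Such an $F$ is a polynomial in $Y$ applied to $1$, and $Y$ acts on $f$ as $-2\p_x$. This gives (b).\qed

\section{Rational solutions of the Boussinesq and modified Boussinesq equations}\label{sec:bq}
\subsection{The Boussinesq equation}
Write the dependent variable in (\ref{bq}) as $6v-\frac12$, and put $y=\sqrt3\,t$. This gives
\begin{equation}\label{B}
3v_{yy}+6(v^2)_{xx}+v_{xxxx}=0,
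\end{equation}
which is invariant under translations and the scalings $\gamma^2v(\gamma x,\gamma^2y)$. The operator $L=\p_x^3+3v\p_x+l$ commutes with $H_v$ if and only if
\begin{equation}\label{lax}
l_x=\tfrac32(v_y+v_{xx}),\qquad l_y=l_{xx}-2v_{xxx}-6vv_x,
\end{equation}
and (\ref{B}) is the compatibility condition of these equations.

We need five solutions of (\ref{B}) which are polynomial in $x$. They are listed with solutions of (\ref{frame}), and with the operator $\cL_0=\e^{-Q}L_+\e^Q$, where $L_+$ is the Lax operator of $v_+$. In the first four, $s=y$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
&v_+&Q&\xi&\cL_0\\\hline
1&c&2cy&x&\p^3+3c\p\\
2&y&y^2&x&\p^3+\frac32Y\\
3&x-2y^2&2xy&x+2y^2&\p^3+3Y\p\\
4&3xy-3y^4+c&3xy^2+\frac35y^5+2cy&x+2y^3&\p^3+3c\p+\frac94Y^2
\end{array}
\]
Background 5 has parameters $\mu$, $c$ and $\nu$. With $\delta=\frac{45}4\mu$, it is
\begin{align*}
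v_+&=-\frac{x^2}{4y^2}+\frac92\mu xy^3-\frac32\mu^2y^8-\frac c3y^2+\frac{\nu+1}{2y},& \xi&=xy+\mu y^6,\\
Q&=\frac{x^2}{4y}+3\mu xy^4+\frac23\mu^2y^9-\frac29cy^3+\Big(\nu+\frac32\Big)\ln y,& s&=\tfrac13y^3,\\
\cL_0&=\tfrac32\big\{\delta Y^2+Y(\p^2-c)+(\nu+2)\p\big\}.
\end{align*}
To verify each $\cL_0$, it suffices to compare it with
\[
\e^{-Q}L_+\e^Q=\rho^3\p^3+3\rho^2Q_x\p^2+3\rho(Q_{xx}+Q_x^2+v_+)\p+\cdots.
\]
The difference is then a function commuting with $\p_s-\p^2$, hence a constant, which we absorb in $L_+$. The variables $\xi$ of backgrounds 3 and 5 occur in the reductions of Clarkson and Kruskal \cite{CK}.

\begin{theorem}\label{thm:bq}
Up to translations and scalings, the rational solutions of (\ref{B}) are exactly
\[
v=v_++\p_x^2\ln\tau_M(\xi,s),
\]
where $M$ is a normalized configuration of one of the following kinds. Lattices which are not mentioned equal $O_\ka$.
\begin{enumerate}
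\item[(B1)] Background 1. Each $M_\ka$ is $\bigoplus_{i=1}^d\C[[\Lambda]]\,g_i$. Here $\Lambda=z^3+3cz-\ka^3-3c\ka$ has order $d$ at $\ka$, and the $g_i$ are Laurent series whose orders are distinct modulo $d$. (Thus $M_\ka=O_\ka$ unless $\ka^2=-c$.)
\item[(B2)] Background 2, with $\tau_M=1$.
\item[(B3)] Background 3, with $M_0=\e^{z^3/9}\langle S\rangle$ for a Maya set $S$.
\item[(B4)] Background 4, with $M_\ka=E_{m_\ka}$, where the rational potential
\begin{equation}\label{V}
V=V_0(z)+\sum_\ka\frac{m_\ka(m_\ka+1)}{(z-\ka)^2}
\end{equation}
satisfies (\ref{locus}) at every pole, and $V_0=-\frac49(z^3+3cz)$.
\item[(B5)] Background 5 with $\mu\ne0$, and $M_\ka=\e^\Phi E_{m_\ka}$, where (\ref{V}) satisfies (\ref{locus}) at every pole, and
\[
V_0=\frac{(z^2-c)^2}{4\delta^2}-\frac{(\nu+1)z}{\delta},\qquad \Phi=\frac{z^3-3cz}{6\delta}.
\]
\item[(B6)] Background 5 with $\mu=0$ and $c\ne0$. For $\ka=\pm\sqrt c$ and two Maya sets $S_\ka$,
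\[
M_\ka=\spn\{(z-\ka)^k(z+\ka)^{\nu-k}:k\in S_\ka\}.
\]
\item[(B7)] Background 5 with $\mu=c=0$. If $\nu\notin\Z$, then $\tau_M=1$. If $\nu\in\Z$, then $M_0=z^\nu E$, where
\begin{equation}\label{E}
E=\spn\{z^{-j}:0\le j<k\}+\spn\big\{(z^2\p_z)^j\big(z^m+p(1/z)\big):j\in\N\big\},
\end{equation}
with $k\ge0$, $m\ge1$, $k-m=\nu$, and $p$ an arbitrary polynomial.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $v$ be a rational solution. At a pole, the dominant terms of (\ref{B}) give $v\sim-X^{-2}$. The terms $X^{-5}$ show that there is no residue, and the terms $X^{-3}$ give (\ref{pole}). If $\deg v_+>2$, nothing balances $(v^2)_{xx}$ at infinity. So $v$ is admissible.

Taking polynomial parts in (\ref{B}) shows that $v_+=\beta_2x^2+\beta_1x+\beta_0$ is itself a solution:
\[
\beta_2''=-24\beta_2^2,\qquad \beta_1''=-24\beta_2\beta_1,\qquad \beta_0''=-4\beta_1^2-8\beta_2\beta_0 .
\]
A rational $\beta_2$ vanishes at infinity, so $(\beta_2')^2=-16\beta_2^3$. Thus $\beta_2=0$ or, after translation, $\beta_2=-1/(4y^2)$. In the first case $\beta_1$ is linear in $y$, and translations and scalings give backgrounds 1--4. In the second, $\beta_1$ is a combination of $y^3$ and $y^{-2}$. A translation of $x$ removes $y^{-2}$, and solving for $\beta_0$ gives background 5.

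Let $M$ be given by Lemma \ref{lem:lens}. By (\ref{lax}), $l$ is rational in $x$, and its additive constant can be chosen so that $L-L_+=3(v-v_+)\p_x+O(x^{-2})$. Hence $\cL=\e^{-Q}L\e^Q$ is an intertwiner from $M$ to itself, with polynomial part $\cL_0=\ep Y^2+Ya(\p)+b(\p)$. By Theorem \ref{thm:int}, every $M_\ka$ is invariant under
\begin{equation}\label{D}
D=\ep\p_z^2-\p_z\circ a+b-\ep\sum_\ka\frac{c_\ka}{(z-\ka)^2},
\end{equation}
where the finite sum is $2\ell_M'$.

Conversely, suppose that a normalized $M$ is invariant under an operator (\ref{D}), for any constants $c_\ka$. Theorem \ref{thm:int} gives an intertwiner, and comparison with (\ref{DP}) shows that its polynomial part is $\cL_0$. In the variables $x,y$ it is an operator $\p_x^3+l_2\p_x^2+l_1\p_x+l$ commuting with $H_v$. Commutation makes $l_2$ independent of $x$. It also decays, so it vanishes. The same argument then applies to $l_1-3v$. So (\ref{lax}) holds and $v$ solves (\ref{B}). It is rational because $\xi$ and $s$ are polynomials in $x$ and $y$.

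It remains to find the invariant lattices. For background 1, $D$ is multiplication by $z^3+3cz$. Choosing an element of least order in each class modulo $d$ gives (B1).

If $\ep\ne0$, then $D=\ep\,\e^\Phi(\p_z^2-V)\e^{-\Phi}$, where
\[
\Phi'=\frac a{2\ep},\qquad V=\frac{a^2}{4\ep^2}+\frac{a'-2b}{2\ep}+\sum_\ka\frac{c_\ka}{(z-\ka)^2}.
\]
Lemma \ref{lem:loc}(c) gives (B4), with $\Phi=0$, and (B5).

In the other cases $D$ has order one, and Lemma \ref{lem:loc}(a) gives $M_\ka=O_\ka$ unless $a(\ka)=0$. This proves (B2). For background 3, the series $z^k\e^{z^3/9}$ are eigenfunctions of $D$, with eigenvalues $-3(k+1)$. For background 5 with $\mu=0$, we have $\frac23D=-(z^2-c)\p_z+\nu z$. The series in (B6) are eigenfunctions of this operator, with eigenvalues $(\nu-2k)\ka$. In both cases $D$ has distinct eigenvalues on $w^{-j}O_\ka/w^jO_\ka$. So the invariant lattices are the spans of eigenfunctions, which gives (B3) and (B6).

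Finally let $\mu=c=0$, so that $\frac23Dz^k=(\nu-k)z^{k+1}$. If $\nu\notin\Z$, the invariant lattices are the $z^kO_0$. If $\nu\in\Z$, the condition is that $E=z^{-\nu}M_0$ be invariant under $z^2\p_z$. This operator preserves both summands of $\C[z^{-1}]\oplus zO_0$. On the first it is minus differentiation with respect to $1/z$, so $E\cap\C[z^{-1}]$ consists of the polynomials of degree less than some $k$. On the second it raises all orders by one, so the projection of $E$ is $z^mO_0$ for some $m\ge1$. Lifting $z^m$ to $E$ gives (\ref{E}). Conversely, (\ref{E}) is always an invariant lattice, and its index is $k-m$.
\end{proof}

Maya sets of index zero correspond to partitions. So (B3) gives the solution
\[
v=x-2y^2+\p_x^2\ln T_S(x+2y^2,y;\tfrac19)
\]
for every partition, and (B6) gives a family with parameters $c$ and $\nu$ for every pair of partitions.

In (B4) and (B5), suppose that $V$ has $N$ poles $\ka_j$, all with $m_{\ka_j}=1$. Then (\ref{locus}) and the entries of the Wronskian become
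\[
V_0'(\ka_j)=\sum_{k\ne j}\frac4{(\ka_j-\ka_k)^3},\qquad
f_j=\Big(\xi+2\ka_js+\Phi'(\ka_j)-\sum_{k\ne j}\frac1{\ka_j-\ka_k}\Big)\e^{\ka_j\xi+\ka_j^2s}.
\]
For example, $N=2$ in (B4) gives, for any $\gamma=\ka_1-\ka_2\ne0$,
\[
v=3xy-3y^4-\frac{\gamma^2}4-\frac9{\gamma^8}+\p_x^2\ln\Big\{\Big(x+2y^3-\frac{6y}{\gamma^4}\Big)^2-\gamma^2y^2+\frac1{\gamma^2}\Big\}.
\]

Both families contain solutions for every $N$. For large $|c|$, choose a critical point $\ka_*$ of $V_0$ with $|\ka_*|\sim|c|^{1/2}$, and put $\ka_j=\ka_*+h\zeta_j$, where $h^4V_0''(\ka_*)=2$. As $|c|\to\infty$, the equations tend to those for a critical point of $\sum_j\zeta_j^2+2\sum_{j<k}(\zeta_j-\zeta_k)^{-2}$. On the real region $\zeta_1<\dots<\zeta_N$, this function is proper and has positive definite Hessian. The implicit function theorem therefore applies at its minimum.

\subsection{The modified Boussinesq equation}
With $y=-3t$, equation (\ref{mbq}) becomes
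\begin{equation}\label{mB}
3U_{yy}+6U_yU_{xx}-6U_x^2U_{xx}+U_{xxxx}=0.
\end{equation}

\begin{theorem}\label{thm:mbq}
Up to translations of $x$, $y$ and $U$ and scalings, the rational solutions of (\ref{mB}) are exactly the following. Here $Q$, $\xi$, $s$ and $M$ are as in Theorem \ref{thm:bq}, and $D$ is the operator (\ref{D}).
\begin{enumerate}
\item[(i)] The functions
\[
U=Q+\ka\xi+\ka^2s+\ln(\tau_{M^+}/\tau_M),
\]
where $M^+$ is obtained by enlarging one lattice $M_\ka$, by one dimension, to a $D$-invariant lattice. The possibilities are these:
\begin{itemize}
\item in (B1), $\ka$ is arbitrary and $M_\ka^+$ has the form stated there;
\item in (B3) and (B6), one integer is added to $S$ or to $S_\ka$;
\item in (B7), $\ka=0$, and $M_0^+=z^{-1}O_0$ if $\nu\notin\Z$, while for $\nu\in\Z$ the lattice $z^{-\nu}M_0^+$ has the form (\ref{E}) with $k-m=\nu+1$.
\end{itemize}
\item[(ii)] On background 5, the functions
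\[
U=Q-\frac{\xi^2}{4s}-\Big(n+\frac12\Big)\ln s+\ln\frac{\tau_\tM}{\tau_M},\qquad \tM_\ka=g\,\p_z(M_\ka/g),
\]
where $n=\deg_\xi\tau_\tM-\deg_\xi\tau_M$, and $g(z)$ is a rational eigenfunction of $D$ lying in every $M_\ka$. The possibilities are these:
\begin{itemize}
\item in (B5), $g$ is any rational function for which $\e^{-\Phi}g$ is an eigenfunction of $\p_z^2-V$;
\item in (B6), $g=(z-\ka)^k(z+\ka)^{\nu-k}$, with $k\in S_\ka$ and $\nu-k\in S_{-\ka}$;
\item in (B7), $g=z^\nu$, with $\nu\in\Z$ and $k\ge1$ in (\ref{E}).
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{proof}
Use the notation (\ref{miura}), and put $l=-(u_{xx}+3uu_x+u^3+3uv)$, so that $L\e^U=0$. The first equation in (\ref{lax}) is then (\ref{mB}). When it holds, $[H_v,L]$ is a multiplication operator which annihilates $\e^U$, and so is zero. Hence $U$ solves (\ref{mB}) if and only if $v$ solves (\ref{B}) and $\e^U$ is an eigenfunction of its Lax operator.

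Let $U$ be a rational solution. Then $v$ and, by reflection, $\tv$ are rational solutions of (\ref{B}). By (\ref{ueq}), $\deg u_+\le1$, so $\tv_+-v_+$ depends only on $y$. Lemma \ref{lem:lens} therefore gives configurations $M$ and $\tM$ in the same variables $\xi,s$. The function $\ph=\e^{U-Q}$ satisfies $H_M\ph=0$, and
\[
\eta=\ph_\xi/\ph=\alpha(s)\xi+\alpha_0(s)+\p\ln(\tau_\tM/\tau_M).
\]
Expansion at $\xi=\infty$ gives $\alpha'=2\alpha^2$ and $\alpha_0'=2\alpha\alpha_0$. There are two cases.

\smallskip\noindent\emph{First case: $\alpha=0$, and $\alpha_0=\ka$ is constant.}
Here $\cA=\p-\eta$ is an intertwiner with $D_\cA=z-\ka$. So $M^+=\tM/(z-\ka)$ contains $M$. Comparing indices, the two agree except that $M_\ka^+=M_\ka\oplus\C g$ for some $g$. By (\ref{ann}) and (\ref{res}), $\Res_{z=\ka}g\Psi_M$ is nonzero and is annihilated by $\cA$ and $H_M$. It is therefore a constant multiple of $\ph$.

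For any such enlargement, Definition \ref{def:tau} and the equation $H_M\ph=0$ at $\xi=\infty$ show that this residue is a constant multiple of $\e^{\ka\xi+\ka^2s}\tau_{M^+}/\tau_M$. By (\ref{res}), it is annihilated by $\cL-\lambda$ exactly when $(D-\lambda)g\in M_\ka$. So it is an eigenfunction exactly when $M_\ka^+$ is invariant. The invariant lattices of every index were found in the proof of Theorem \ref{thm:bq}. In (B2), (B4) and (B5) there is only one at each point, so no enlargement exists. This gives (i), in both directions.

\smallskip\noindent\emph{Second case: $\alpha\xi+\alpha_0=-(\xi+\xi_0)/(2(s+s_0))$.}
Now $\cA=2(s+s_0)(\p-\eta)$ is an intertwiner, with polynomial part $Y+2s_0\p+\xi_0$. By (\ref{DP}),
\[
D_\cA=-g\circ\p_z\circ g^{-1},\qquad g=r(z)\,\e^{s_0z^2+\xi_0z}.
\]
Lemma \ref{lem:loc}(b) gives $g\in M_\ka$ and $\tM_\ka=g\,\p_z(M_\ka/g)$ for all $\ka$.

We claim that $\cL\ph\in\C\ph$ if and only if $Dg\in\C g$. If $\cL\ph\in\C\ph$, then $\cA\cL$ annihilates $\ph$. So $\cA\cL=\widetilde\cL\cA$, and $\widetilde\cL$ commutes with $H_\tM$. Hence $D_\cA D=D_{\widetilde\cL}D_\cA$, and $Dg\in\ker D_\cA=\C g$. If $Dg\in\C g$, then $D_\cA D=\widetilde DD_\cA$ for an operator $\widetilde D$ with rational coefficients. This operator preserves $\tM=D_\cA M$, so Theorem \ref{thm:int} gives $\cA\cL=\widetilde\cL\cA$. Thus $\cL\ph=\lambda(s)\ph$, and $\lambda$ is constant because $H_M$ annihilates both $\ph$ and $\cL\ph$.

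On backgrounds 1--4 we have $Dg/g=z^3+O(z^2)$ as $z\to\infty$, so $g$ is not an eigenfunction. On background 5, the terms $z^3$ and $z^2$ of $Dg/g$ force $s_0=0$ and then $\xi_0=0$. So $g$ is rational. The power of $s$ in (ii) follows from $H_M\ph=0$ at $\xi=\infty$.

Conversely, let $g$ be as in (ii). Then $\tM$ is normalized, by Lemma \ref{lem:loc}(b). The operator $-g\circ\p_z\circ g^{-1}$ gives a first-order intertwiner with polynomial part $Y$. Its kernel is preserved by $H_M$, and so contains a nonzero solution $\ph$ of $H_M\ph=0$. This solution has the stated form, and it is an eigenfunction of $\cL$ by the claim.

The lists for (B6) and (B7) follow by solving the first-order equation $Dg=\lambda g$. In (B5), every rational eigenfunction lies in every $M_\ka$, by the proof of Lemma \ref{lem:loc}(c).
\end{proof}

For an example of (ii), take $\tau_M=1$ in (B5) and $\nu\in\N$. Then $\frac23D=\delta\p_z^2-(z^2-c)\p_z+\nu z$ preserves the polynomials of degree at most $\nu$. This is the quasi-exactly solvable quartic oscillator of Bender and Boettcher \cite{BB}, and each of its polynomial eigenfunctions gives a solution of (\ref{mB}). For $\nu=1$ and $g=z-\ka$, with $c=\ka^2$, we find
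\[
U=-\frac{x^2}{2y}+\frac32\mu xy^4-\frac{\mu^2y^9}{12}-\frac29\ka^2y^3+\ln\Big(\frac xy+\mu y^4+\frac23\ka y\Big).
\]

\section{Discussion}\label{sec:dis}
We have classified the rational solutions of (\ref{dww}), (\ref{mbq}) and (\ref{bq}) without any boundary condition. For the modified Boussinesq equation, the solutions of \cite{CT}, whose formulae correspond to the opposite sign of $t$, occupy a small part of the list. Their generalized solutions lie over (B1) with $c=0$. Their accelerated Okamoto solutions lie over (B3) with $S+3\subset S$, whereas every partition is allowed. Their Hermite solutions lie over (B6) and (B7), and the arbitrary polynomial in (\ref{E}) shows that here too many parameters are compatible with growth.

Three matters are left open. First, in (B4) and (B5) the classification is a reduction to the algebraic equations (\ref{locus}), together with an eigenfunction condition in Theorem \ref{thm:mbq}(ii). We have not solved these in closed form. The work of Gibbons and Veselov \cite{GV} on sextic potentials suggests that no elementary description should be expected. Secondly, we have not determined which solutions are real and nonsingular.

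Thirdly, one may ask for solutions which are rational in $x$ only. We used rationality in $t$ to list the backgrounds and to split the lattice in case IV of \S\ref{sec:dww}. Without it, every lattice satisfying (\ref{cond}) with $d=3$ gives a solution which is rational in $x$ and $t^{1/3}$, so the Okamoto solutions are no longer rigid. Examples with this dependence on $t$ have recently been found by Jia \emph{et al.}\ \cite{Jia}. The larger class also has further backgrounds, such as those of (\ref{B}) in which $\beta_2$ is an elliptic function.

\end{document}
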